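\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Vol}{\mathcal{V}}

\begin{document}

\begin{center}
{\Large\bf The Arrow of Time in a Four-Dimensional Closed Universe}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compare the arrows of time in a four-dimensional closed universe created from nothing, with gravity treated semiclassically. In the limit of long inflation we prove that the coarse-grained (Wehrl) entropy of a massless field equals $\frac{1}{1152\pi}\int R^2\sqrt{-g}\,d^4x$ throughout the expansion, for a general expansion law and for particle creation of any strength. The thermodynamic, dynamical and cosmological arrows therefore coincide. The same quantity is the decoherence exponent between the expanding and contracting branches. In the contracting phase there is one correction, of at most $2/9$ per Hubble volume, and the arrow does not reverse at the maximal radius. Finally we prove a sharp inequality, valid for every quantum state, which excludes low entropy at both ends of a time-symmetric history unless its lifetime is finely tuned.
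\end{abstract}

\section{Introduction}

Why does entropy grow in the direction in which the universe expands? Does it keep growing when the expansion stops? The Wheeler--DeWitt equation contains no external time, so both questions must be answered from the wave function itself. Fukuyama \cite{F}, building on \cite{FM}, argued in two-dimensional gravity that the thermodynamic arrow agrees with the dynamical and cosmological arrows and is symmetric about the maximal radius $a_{max}$. He left four dimensions open. Kiefer and Zeh \cite{KZ} also argued for a reversal, whereas Hawking, Laflamme and Lyons \cite{HLL} found perturbations that continue to grow. More recently, entropy growth was obtained perturbatively in a toy model \cite{KCT}, and the decoherence between branches was evaluated on de Sitter space \cite{RN,Nayeri}.

The purpose of this paper is to prove a second law in four dimensions, for all modes together and without fixing the expansion law, and to follow it through $a_{max}$. One tool is a trace identity of scattering theory \cite{ZF}. Ageeva and Stepanov \cite{AS} have recently applied such identities to the in--out vacuum persistence of cosmological perturbations, for histories in which no bound state contributes. We need the identity at each intermediate time. A bound state then does appear, precisely when the universe contracts.

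Section 2 describes the birth of the universe and states our assumptions. Section 3 introduces the dynamical time. Section 4 derives the entropy and the decoherence, with results (A)--(C). Section 5 treats arbitrary states and time-symmetric histories, with results (D) and (E). Section 6 contains discussions.

\section{Creation of the Closed Universe}

We set $\hbar=c=k_B=1$ and write
\be
ds^2=a^2(\eta)\,(d\eta^2-d\Sigma^2),
\ee
where $d\Sigma^2$ is the three-sphere of radius $L\ge1$ and volume $\Vol=2\pi^2L^3$. A prime denotes $d/d\eta$. We define
\be
h=\frac{a'}{a},\qquad W=\frac{a''}{a}=h'+h^2=\frac{Ra^2}{6}-\frac1{L^2}.
\label{W}
\ee
In Vilenkin's scenario \cite{V82} the universe emerges at rest with radius $aL=1/H_0$ and then inflates:
\be
a=\frac{1}{H_0L\sin(-\eta/L)},\qquad W=\frac{1}{L^2}\left(\frac{2}{\sin^2(\eta/L)}-1\right),\qquad \eta\ge\eta_b=-\frac{\pi L}{2}.
\label{dS}
\ee
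If inflation ends at a fixed $\eta_e<0$, the number of e-folds is about $\ln(L/|\eta_e|)$. Thus $L\to\infty$ is the limit of long inflation, and in it $W\to2/\eta^2$ for $\eta<\eta_e$.

We consider any family of histories, labelled by $L$, with the following property.
\begin{quote}
(H) The function $a>0$ is $C^2$ on an interval $[\eta_b,\eta_f]$ of length $O(L)$, and $h(\eta_b)=0$. Let $W_L$ equal $W$ on this interval and zero outside. Then $W_L$ has total variation bounded independently of $L$, and $\int|W_L-W_\infty|\,d\eta\to0$ for some integrable $W_\infty$.
\end{quote}
One example is (\ref{dS}) followed by any smooth history of fixed conformal duration. This includes a recollapse caused by negative vacuum energy, as in the two-dimensional model of \cite{F}. Another is (\ref{dS}) followed by a radiation or dust era that recollapses through the spatial curvature, with $\eta_f$ any fixed fraction, less than one, of the time of the crunch. There $W=c/a-L^{-2}$, where $c=0$ for radiation and $a\ge\mathrm{const}\cdot\eta^2$ at late times for dust.

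The matter is a massless, minimally coupled scalar $\phi$. Its homogeneous mode belongs to the minisuperspace. The other modes of $v=a\phi$ are oscillators,
\be
\hat H=\frac12\sum\left[\pi_v^2+(k_n^2-W)v^2\right],\qquad k_n=\frac{\sqrt{n^2-1}}{L},\qquad n\ge2,
\label{Ham}
\ee
with multiplicity $n^2$ and $\pi_v=v'$. Gravitons obey the same equation with multiplicity $2(n^2-4)$, so every extensive quantity below is doubled for them. Decoherence factors depend on the choice of canonical variables \cite{LL}. We use the conformally rescaled field, as advocated in \cite{BKKM}, and this choice is part of our coarse graining.

We take the usual Euclidean state at birth \cite{HH,VV}. For $L=1$ the mode equation on the hemisphere $\tau\le0$ is $u_{\tau\tau}=(n^2-2\,\mathrm{sech}^2\tau)u$. Its regular solution is $u=e^{n\tau}(n-\tanh\tau)$. Each mode therefore starts in the state $e^{-\Omega_bv^2/2}$, where $\Omega_b=u_\tau/u$ at $\tau=0$. Restoring $L$,
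\be
\Omega_b=\frac1L\left(n-\frac1n\right).
\label{init}
\ee

\section{The Dynamical Arrow of Time}

We work at the order in which the homogeneous variables are described by a WKB factor, $\Psi\propto e^{iS_0}\chi$, and the back-reaction of the modes is neglected. The Wheeler--DeWitt equation then reduces to \cite{HH,V89}
\be
i\,\partial_\eta\chi=\hat H\chi,
\label{Sch}
\ee
where $\eta$ parametrizes the trajectory generated by $S_0$. This is the dynamical time. It is defined along the whole trajectory, and the positive norm of $\chi$ is conserved in it. For the outgoing tunneling wave it increases away from the birth. We take (\ref{Sch}) as our starting point and make no further approximation, apart from the limit $L\to\infty$ where indicated.

Each mode remains Gaussian, $\chi\propto e^{-\Omega v^2/2}$ with $\Omega=-i\bar f'/\bar f$, where
\be
-f''+Wf=k^2f,\qquad \mathrm{Re}\,\Omega=\frac1{2|f|^2}.
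\label{mode}
\ee
Define $\alpha(\eta)$ and $\beta(\eta)$ by
\be
f=\frac{\alpha e^{-ik\eta}+\beta e^{ik\eta}}{\sqrt{2k}},\qquad
f'=-ik\,\frac{\alpha e^{-ik\eta}-\beta e^{ik\eta}}{\sqrt{2k}}.
\label{ab}
\ee
Then $|\alpha|=\cosh r$ and $|\beta|=\sinh r$, where $r$ is the squeezing relative to the vacuum of frequency $k$. With $U=W_L$, equation (\ref{mode}) becomes
\be
\alpha'=\frac{iU}{2k}\left(\alpha+e^{2ik\eta}\beta\right),\qquad
\beta'=-\frac{iU}{2k}\left(\beta+e^{-2ik\eta}\alpha\right).
\label{sys}
\ee
We choose $\alpha(\eta_b)>0$. From (\ref{init}),
\be
|\beta(\eta_b)|=\frac{|k-\Omega_b|}{2\sqrt{k\Omega_b}}=\frac{n-kL}{2\sqrt{nkL}}\le\frac1{4k^2L^2}.
\label{betab}
\ee
For a general integrable $U$ of bounded variation, $\alpha_U(k,\eta)$ and $\beta_U(k,\eta)$ will denote the solution of (\ref{sys}) that starts from $(1,0)$ at $\eta=-\infty$.

We need two properties of (\ref{sys}). They hold for both kinds of initial data. Constants $C$ depend only on bounds for $\|U\|_1$ and for the total variation of $U$.

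The first is a bound. Equation (\ref{sys}) gives $|r'|\le|U|/2k$. Since $\ln\cosh r\le r$, this and (\ref{betab}) give $k^2\ln|\alpha|\le C$ for $k\le1$. For $k\ge1$ they show that $\alpha$ and $\beta$ are bounded, so $U\alpha$ has bounded variation. One integration by parts in $\int U\alpha e^{-2ik\eta}d\eta$ then yields
\[
|\beta(\eta)|\le\frac{C}{k^2}+\frac1{2k}\int_{-\infty}^\eta|U||\beta| .
\]
Gronwall's inequality gives $|\beta|\le C/k^2$. Since $\ln|\alpha|\le|\beta|^2/2$, we obtain
\be
0\le k^2\ln|\alpha|\le\frac{C}{1+k^2}\qquad\mbox{for all }k>0\mbox{ and all }\eta.
\label{dom}
\ee

The second is continuity. The coefficient matrix of (\ref{sys}), as an element of $L^1(d\eta)$, depends continuously on $k>0$ and on $U\in L^1$. By Gronwall's inequality, $\alpha$ and $\beta$ therefore depend continuously on $k$, on $U$ and on the initial data, uniformly in $\eta$.

\section{Thermodynamic Arrow of Time}

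We coarse-grain over cells of minimal uncertainty. For $N$ modes let $Q(z)=\langle z|\rho|z\rangle$, where $|z\rangle$ are the coherent states of frequencies $k_n$, and put
\be
S=-\int Q\ln Q\,\frac{d^{2N}z}{\pi^N}-N .
\label{Wehrl}
\ee
This is Wehrl's entropy \cite{Wehrl} measured from its minimum, which coherent states attain \cite{Lieb}. It was proposed as a measure of cosmological entropy production in \cite{KMOS}. For the whole field we take the supremum over finite sets of modes.

For a squeezed vacuum, $Q$ is a Gaussian whose covariance determinant is $\cosh^2r$ times that of the vacuum. Hence
\be
S(\eta)=\sum_{n\ge2}n^2\ln|\alpha(k_n,\eta)| .
\label{S}
\ee
The sum converges by (\ref{dom}), with no cutoff.

We begin with the period just after birth, at finite $L$. Set $L=1$, shift $\eta_b$ to $0$, and put $y=|f|^2$, $p=y'$, $\omega^2=k^2-W$ and $F=2W'y$. Equations (\ref{mode}) and (\ref{ab}) give
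\be
(|\alpha|^2)'=\frac{Wp}{2k},\qquad p''+4\omega^2p=F .
\ee
Suppose $W(0)=1$, $W'(0)\ge0$ and $W''\ge2$. The history (\ref{dS}) satisfies this, with $W''\ge4$. From (\ref{init}), $p(0)=0$ and $p'(0)=2y(0)(\Omega_b^2-\omega^2)=2c$, where $c=y(0)/n^2$. The function
\[
E=\tfrac12p'^2-cp'+2\omega^2p^2-Fp
\]
thus vanishes at $\eta=0$, and
\[
E'=-cF-2W'p^2-(F'-4c\omega^2)p .
\]
As long as $p>0$ we have $F>0$ and $F'\ge2W''y\ge4y(0)>4c\omega^2$, so $E<0$. At a first positive zero of $p$ we would have $p'\le0$ and hence $E\ge0$, which is impossible. So $p$ stays positive.

\medskip
\noindent{\bf (A)} {\it For every finite $L$, the entropy of each mode increases strictly from the moment of birth, for as long as $W''\ge2/L^4$. In particular it does so throughout the inflation (\ref{dS}).}
\medskip

Later the individual modes oscillate, and only the sum can be monotonic. Define
\be
s(U,\eta)=\frac1{2\pi^2}\int_0^\infty k^2\ln|\alpha_U(k,\eta)|\,dk,\qquad s_L(\eta)=s(W_L,\eta).
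\ee
By (\ref{S}), $2\pi^2S/\Vol$ is the integral over $k$ of the step function equal to $(n/L)^2\ln|\alpha(k_n,\eta)|$ on $(n-1)/L<k\le n/L$. By (H), (\ref{betab}) and continuity, this function converges at each $k$ to $k^2\ln|\alpha_{W_\infty}(k,\eta)|$, uniformly in $\eta$. It is dominated by (\ref{dom}). The integrand of $s_L$ has the same limit and the same bound. Therefore
\be
\sup_\eta\left|\frac{S(\eta)}{\Vol}-s_L(\eta)\right|\to0\qquad(L\to\infty).
\label{limit}
\ee

Now (\ref{mode}) has the form of a scattering problem on the $\eta$ axis. The coefficient $\alpha_{W_L}(k,\eta)$ is the inverse transmission amplitude of the potential $W_L$ {\it cut off at the time $\eta$}. The Zakharov--Faddeev identity \cite{ZF} states that, for smooth $U$ of compact support,
\be
s(U,\infty)=\frac1{32\pi}\int U^2d\eta-\frac1{6\pi}\sum_j\kappa_j^3,
\label{trace}
\ee
where $-\kappa_j^2$ are the negative eigenvalues of $-d^2/d\eta^2+U$.

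Our potential has jumps, but (\ref{trace}) extends to it by mollification, $\tilde U\to U$. The left side converges by (\ref{dom}) and continuity, and $\int\tilde U^2\to\int U^2$. The eigenvalues converge by the min-max principle, because
\[
\Big|\int(\tilde U-U)\psi^2\Big|\le\|\tilde U-U\|_1\left(\|\psi\|_2^2+\|\psi'\|_2^2\right).
\]
Their number stays bounded, since the potentials have a common bound and a common compact support.

It remains to find the bound states. Using $W=h'+h^2$ and $h(\eta_b)=0$, we have for real $\psi$
\be
\int_{-\infty}^{\eta}(\psi'^2+W_L\psi^2)=\int_{-\infty}^{\eta_b}\psi'^2+\int_{\eta_b}^{\eta}(\psi'-h\psi)^2+h(\eta)\psi(\eta)^2 .
\label{form}
\ee
The quadratic form of the cut-off operator is (\ref{form}) plus $\int_\eta^\infty\psi'^2$. If $h(\eta)\ge0$ it is non-negative, and there is no bound state.

Suppose $h(\eta)<0$. Take $\psi=a$ on $[\eta_b,\eta]$ and let it fall to zero very slowly on both sides. The form is then negative. On the other hand it is non-negative whenever $\psi(\eta)=0$. There is therefore exactly one bound state, $-\kappa^2$. Expanding $\int_\eta^\infty(\psi'+|h(\eta)|\psi)^2\ge0$ shows that the form is at least $-h(\eta)^2\|\psi\|_2^2$, so $\kappa\le|h(\eta)|$. Thus
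\be
s_L(\eta)=\frac1{32\pi}\int_{\eta_b}^\eta W^2d\eta-\frac{\kappa^3}{6\pi},\qquad
\begin{cases}\kappa=0,& a'(\eta)\ge0,\\ 0<\kappa\le|h(\eta)|,& a'(\eta)<0.\end{cases}
\label{exact}
\ee

We also need the rate of change when $a'<0$. Let $u$ solve $u''=(W_L+\kappa^2)u$ and decay in the past, and let $g=u'/u$ at time $\eta$. The eigenvalue condition is $g+\kappa=0$. On it,
\[
\partial_\eta g=W+\kappa^2-g^2=W,\qquad \partial_\kappa g=J\equiv\frac{2\kappa}{u(\eta)^2}\int_{-\infty}^\eta u^2>0 .
\]
Hence $\kappa'=-W/(1+J)$, and
\be
s_L'=\frac{W}{32\pi}\left(W+\frac{16\kappa^2}{1+J}\right).
\label{rate}
\ee
This can be negative only if $-16h^2<W<0$.

By (\ref{W}) and (H), replacing $W$ by $Ra^2/6$ changes the integral in (\ref{exact}) by $O(L^{-2})$. The number of Hubble volumes in the universe is $N_H=3\Vol|h|^3/4\pi$. We have proved the following.

\medskip
\noindent{\bf (B)} {\it Under (H), uniformly in time,
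\be
S(\eta)=\frac{1}{1152\pi}\int_{\eta_b}^{\eta}R^2\sqrt{-g}\,d^4x-\Delta(\eta)+o(\Vol),
\label{main}
\ee
where $\Delta=0$ when the universe expands and $0<\Delta\le\frac29N_H$ when it contracts. The extensive entropy $\Vol s_L$ never decreases during expansion, so the thermodynamic, dynamical and cosmological arrows coincide. At a maximum of $a$ with $a''<0$, it is strictly increasing on both sides.}
\medskip

When the recollapse is caused by spatial curvature, the rate at $a_{max}$ lies within the error term. In that case (\ref{main}) says that $S/\Vol$ keeps its late-time value through $a_{max}$ and on into the contraction, up to $\eta_f$.

For weak creation, $S$ is half the particle number, and (\ref{main}) gives the rate $R^2/576\pi$ of Zel'dovich and Starobinsky \cite{ZS}. In general $e^{-S}$ is the probability of finding no quanta. For a complete in--out history without bound states, (\ref{exact}) thus reduces to a sum rule of the type found in \cite{AS}, for which we claim no novelty. To our knowledge the law at intermediate times, the term $\Delta$ with its bound, and the results below are new.

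In \cite{F} the thermodynamic arrow is identified with the loss of quantum coherence. We now show that this loss is governed by the same function. For a real wave function $e^{iS_0}\chi+e^{-iS_0}\bar\chi$, tracing out the modes multiplies the interference between the two branches by $D=\langle\bar\chi|\chi\rangle$ \cite{K92}. Each mode contributes $(\mathrm{Re}\,\Omega/|\Omega|)^{1/2}=|2ff'|^{-1/2}$ to $|D|$, so
\be
-\ln|D|=\frac12\sum_{n\ge2}n^2\ln|2ff'|,\qquad |2ff'|=|\alpha^2-e^{4ik\eta}\beta^2| .
\label{D}
\ee
Since $1\le|2ff'|\le\cosh2r\le|\alpha|^4$, the proof of (\ref{limit}) applies to this sum when $\eta$ stays bounded. It replaces the sum by the integral over $k$, with $f$ starting in the vacuum.

Let $\tilde W$ equal $W_L$ before the time $\eta$ and its mirror image afterwards. Both $f(x)$ and $f(2\eta-x)$ solve the mode equation with the potential $\tilde W$. Their Wronskian has modulus $|2ff'|$ at $x=\eta$, and modulus $|\alpha_{\tilde W}(k,\infty)|$ in the far future. Hence
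\be
|2ff'|(\eta)=|\alpha_{\tilde W}(k,\infty)| .
\label{mirror}
\ee
The quadratic form of $\tilde W$ consists of two copies of (\ref{form}), so it has no bound state if $h(\eta)\ge0$. Then (\ref{trace}) gives $s(\tilde W,\infty)=2s_L(\eta)$.

\medskip
\noindent{\bf (C)} {\it For bounded $\eta$ with $a'(\eta)\ge0$, we have $-\ln|D|=S+o(\Vol)$. The decoherence exponent and the entropy agree, and they grow together.}
\medskip

The equality does not hold mode by mode. As a check, take $W=2/\eta^2$, for which $|\alpha|^2=1+1/(4k^4\eta^4)$ and $|2ff'|^2=1+1/(k\eta)^6$. Direct integration gives $1/(24\pi|\eta|^3)$ for both $S/\Vol$ and $-\ln|D|/\Vol$. This is also the value of $\frac1{32\pi}\int_{-\infty}^\eta W^2$. The single-mode factor of \cite{Nayeri}, $[1+(k\eta)^{-2}]^{-1/4}$, is the one obtained with the variable $\phi$, and its sum needs a cutoff.

\section{Can the Arrow of Time be Symmetric?}

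One might try to obtain a symmetric arrow by giving up (\ref{init}) and choosing a state of low entropy at both ends. We therefore allow any state: pure or mixed, non-Gaussian, and entangled among the modes.

Between two times $\eta_1$ and $\eta_2$, the quadratures $x=\sqrt k\,v$ and $p=\pi_v/\sqrt k$ of a mode undergo a rotation, a squeeze $(x,p)\to(e^{\bar r}x,e^{-\bar r}p)$, and another rotation. Rotations leave (\ref{Wehrl}) unchanged, so we omit them. Attach to each mode an auxiliary oscillator $(x_0,p_0)$ in its vacuum, and put
\be
X=(x+x_0,\;p-p_0),\qquad Y=(e^{-\bar r}p+p_0,\;x_0-e^{\bar r}x).
\ee
The components of $X$ commute, and their joint distribution is $Q$ at $\eta_1$ \cite{AK}. The same holds for $Y$ at $\eta_2$, up to a reflection and an exchange of axes, because the auxiliary vacuum is even. For $N$ modes, the differential entropies $\mathsf h$ are therefore
\[
\mathsf h(X)=S(\eta_1)+N\ln2\pi e,\qquad \mathsf h(Y)=S(\eta_2)+N\ln2\pi e .
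\]
The only non-zero commutators are
\[
[X_1,Y_1]=i(1+e^{-\bar r}),\qquad [X_2,Y_2]=i(1+e^{\bar r}).
\]
After rescaling $Y$, these are $2N$ canonical pairs.

The entropic uncertainty relation \cite{BBM} states that, for $M$ canonical pairs in any state, the position and momentum entropies add up to at least $M\ln\pi e$. (See \cite{HVC} for its form with a general commutator matrix.) Thus
\[
\mathsf h(X)+\mathsf h(Y)\ge2N\ln\pi e+\sum\ln(2+2\cosh\bar r).
\]
We now let the set of modes grow. The proof of (\ref{limit}) applies to $\bar r$ when $\eta_1=\eta_b$, and we obtain the following.

\medskip
\noindent{\bf (D)} {\it For every state, every history and every finite $L$,
\be
S(\eta_1)+S(\eta_2)\ge\sum_{n\ge2}n^2\ln\frac{1+\cosh\bar r_n}{2}\ge\frac12\sum_{n\ge2}n^2\ln\cosh\bar r_n .
\label{unc}
\ee
The first inequality is saturated by the state squeezed by $-\bar r_n/2$ at $\eta_1$. Under (H), every state obeys $S(\eta_b)+S(\eta)\ge\frac12\Vol s_L(\eta)-o(\Vol)$.}
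\medskip

Consider now a history that is symmetric about the time $\eta_m$ of maximal radius, so that it ends at rest at $\eta_{end}=2\eta_m-\eta_b$. Assume (H) for its first half, with $\eta_f=\eta_m$ and $W_\infty\ne0$. By (B), the state (\ref{init}) reaches $a_{max}$ with the limiting entropy density
\[
s_m=\frac1{32\pi}\int W_\infty^2\,d\eta>0 .
\]
Let $\bar r_n$ refer to the whole history, and put $\Sigma=\Vol^{-1}\sum n^2\ln\cosh\bar r_n$. Write
\[
\eta_m=\frac{j\pi L}{2}+\delta_L,\qquad j\in\mathbb Z,\qquad |\delta_L|\le\frac{\pi L}{4}.
\]
The integer $j$ is bounded, so $e^{2\pi ijk_nL}\to1$ for $n\ge\epsilon L$. By (\ref{D}) and (\ref{mirror}), uniformly for $\epsilon\le k_n\le1/\epsilon$,
\be
\cosh^2\bar r_n=1+\sinh^2(2r)\,\sin^2\!\left(2k_n\delta_L+\arg\frac\beta\alpha\right)+o(1).
\label{phase}
\ee
Here $\alpha,\beta,r$ are the final values for the potential $W_\infty$ at $k=k_n$. There are three cases.

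First, suppose $\eta_m$ stays bounded. This is a recollapse caused by negative vacuum energy. The argument following (\ref{mirror}) gives $\Sigma\to2s_m$. The same limit holds for $S(\eta_{end})/\Vol$ in the state (\ref{init}). Its entropy doubles between $a_{max}$ and the end, instead of returning to zero.

Second, suppose $|\delta_L|\to\infty$. Pair the mode $n$ with the mode $n+q$, where $q=\lfloor\pi L/4|\delta_L|\rfloor$. Since $1\le q=o(L)$, the two have the same $\alpha$ and $\beta$ in the limit. Their angles in (\ref{phase}) differ by $\theta$ with $\pi/4\le|\theta|\le\pi/2$, up to $o(1)$. For any $x$,
\[
\sin^2x+\sin^2(x+\theta)\ge1-|\cos\theta|>\tfrac14 .
\]
Therefore, up to $o(1)$,
\[
2\left(\ln\cosh\bar r_n+\ln\cosh\bar r_{n+q}\right)\ge\ln\left(1+\tfrac14\sinh^22r\right)\ge\tfrac12\ln\cosh2r\ge\ln\cosh r .
\]
Multiply by $n^2/\Vol$ and sum over $\epsilon\le k_n\le1/\epsilon$. The left side is at most $4\Sigma$. Letting $L\to\infty$ and then $\epsilon\to0$ gives $\liminf\Sigma\ge s_m/4$.

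Third, suppose $\delta_L\to\delta$. By dominated convergence,
\[
\Sigma\to I(\delta)=\frac1{4\pi^2}\int_0^\infty k^2\ln\left[1+\sinh^2(2r)\sin^2\!\left(2k\delta+\arg\frac\beta\alpha\right)\right]dk .
\]
This vanishes only if $e^{2ik\delta}\beta/\alpha$ is real for every $k$. Since $s_m>0$, the continuous function $\beta$ is non-zero on some interval. So $I$ vanishes for at most one value $\delta_*$. Every sequence of histories has a subsequence in one of these cases, and (\ref{unc}) gives the following.

\medskip
\noindent{\bf (E)} {\it In a time-symmetric history, every quantum state satisfies
\be
\liminf_{L\to\infty}\frac{S(\eta_b)+S(\eta_{end})}{\Vol}\ge
\begin{cases}s_m,&\eta_m\mbox{ bounded},\\ s_m/8,&|\delta_L|\to\infty,\\ I(\delta)/2,&\delta_L\to\delta.\end{cases}
\ee
The entropy can be $o(\Vol)$ at both ends only if $\delta_*$ exists and $\eta_m=j\pi L/2+\delta_*+o(1)$ with integer $j\ge1$.}
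\medskip

The exception has a geometric origin: waves on the three-sphere refocus after each conformal time $\pi L$. Pure radiation and pure dust eras fall under the third case. We have not determined whether any realistic history also meets the condition $I(\delta)=0$.

These results support the conclusion of Hawking, Laflamme and Lyons \cite{HLL}. Fukuyama objected that the growth of one amplitude does not settle the behaviour of the whole system \cite{F}. Result (B) concerns all the modes of the field together, and (E) concerns all of its states. Kiefer and Zeh \cite{KZ} argue that the WKB approximation itself fails at the turning point. Our results do not test that proposal. They show that, where (\ref{Sch}) holds, a choice of state cannot produce low entropy at both ends, apart from the tuned case.

\section{Discussions}

The agreement of the three arrows, argued in two dimensions in \cite{F}, holds in four dimensions as the quantitative law (\ref{main}). The symmetry about $a_{max}$ does not carry over to this entropy. The results concern free massless fields and linear gravitons on a semiclassical background, with the coarse graining (\ref{Wehrl}). Results (A) and (\ref{unc}) hold at finite $L$, and the others are statements about the extensive part. Interactions, back-reaction and massive fields are not covered.

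We end with two comments. The first concerns the dispersion $\sigma$ of \cite{F,FM}, defined by $|\rho(a_+,a_-)|\propto\exp[-(a_+-a_-)^2/2\sigma^2]$. Along one branch, (\ref{Sch}) gives
\[
|\langle\chi(\eta+\epsilon)|\chi(\eta)\rangle|=1-\tfrac12\epsilon^2(\Delta H)^2+\dots,
\]
where $(\Delta H)^2$ is the variance of $\hat H$. Since $a_+-a_-=a'\epsilon$, we find $\sigma=|a'|/\Delta H$. Evaluated in this way, $\sigma$ vanishes at every turning point with $\Delta H\neq0$, whether or not the matter retraces its history. A minimum of $\sigma$ at $a_{max}$ is thus compatible with the continued growth of $S$.

The second concerns the dimension. The measure $k^2dk$ of three-dimensional space selects the trace identity whose local term is a square, and this is why (\ref{main}) has a definite sign. In two dimensions a massless field is not excited at all. For a field of mass $m$ on the background $a=a_{max}\sin\mu t$ of \cite{F}, the potential is $-m^2a_{max}^2\,\mathrm{sech}^2(\mu a_{max}\eta)$. The standard solution of this scattering problem \cite{Landau} gives, from the vacuum at the bang,
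\[
|\beta|^2=\frac{\sin^2\pi\ell}{\sinh^2(\pi k/\mu a_{max})},\qquad \ell(\ell+1)=\frac{m^2}{\mu^2},
\]
at the crunch. Even in that model, the entropy returns to zero only when $\ell$ is an integer.

\end{document}
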